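\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hZ}{\hat{\mathbb{Z}}}
\newcommand{\bK}{\overline{K}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\base}{\overrightarrow{01}}
\newcommand{\pto}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\li}{\ell i}
\newcommand{\tchi}{\tilde{\chi}}
\newcommand{\bchi}{\tilde{\boldsymbol{\chi}}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bkappa}{\boldsymbol{\kappa}}
\newcommand{\hkappa}{\hat{\kappa}}

\begin{document}

\title[On the distribution formula for Kummer--Heisenberg measures]
{On the distribution formula for\\ Kummer--Heisenberg measures}
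\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Nakamura--Wojtkowiak distribution formula
for Kummer--Heisenberg measures, and of the resulting formulas for
$\ell$-adic polylogarithms in all degrees. The point is that the two
sides of the formula record the Galois action on the same radicals,
indexed in two ways.
\end{abstract}

\maketitle

\section{Introduction}

The complex polylogarithms satisfy, for suitable branches, the
distribution relations
\[
Li_k(z^n)=n^{k-1}\sum_{\zeta^n=1}Li_k(\zeta z).
\]
Nakamura and Wojtkowiak \cite{NW20} established their $\ell$-adic Galois
analogues. Along \'etale paths these contain terms of lower degree, which
disappear when the paths are corrected by fractional powers of the loop
around $0$. The goal of \cite{NW20} is a single identity of measures,
\begin{equation}\label{main}
\bkappa_{z^n,\pi_n(\gamma)}(\sigma)
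=\sum_{\zeta\in\mu_n}[n]_*\,
\bkappa_{\zeta z,\,\eps_\zeta\J_\zeta(\gamma)}(\sigma)
\qquad(\sigma\in G_K),
\end{equation}
whose moments are the corrected relations of all degrees.

The aim of this note is to prove \eqref{main} by a substitution in
binomial series. For every prime $\ell$, every $n\ge1$ and every
$\sigma\in G_K$, we obtain the distribution formulas for:
\begin{itemize}
\item polylogarithmic characters along \'etale paths
(Theorem~\ref{inhom}; \cite[Th.~10]{NW20}),
\item Kummer--Heisenberg measures
(Theorem~\ref{measure}; \cite[Th.~23]{NW20}),
\item polylogarithms and their characters along all $\Q_\ell$-paths
(Theorem~\ref{hom}; \cite[Th.~19, Cor.~21]{NW20}).
\end{itemize}

The proofs in \cite{NW20} take place in the fundamental Lie algebra of
$V_n=\mathbf P^1-\{0,\mu_n,\infty\}$. The logarithm of the Galois
associator is expanded in $n+1$ generators, whose images are computed
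under $n+1$ morphisms $V_n\to V_1$. This is done once for the
inhomogeneous formula, using a Baker--Campbell--Hausdorff calculation,
and again with modified generators for the homogeneous one. The explicit
formula of \cite{NW02} then converts Lie coefficients into moments.

We start instead from the measure, which records the Galois action on the
radicals $(1-\zeta_N^aw^{1/N})^{1/M}$ attached to a point $w$. The
distribution formula is the observation that
\[
1-\zeta_N^{a}\,(\zeta_n^sz)^{1/N}=1-\zeta_{nN}^{na+s}\,(z^n)^{1/nN}.
\]
Its proof (\S3) uses no generators of $\pi_1(V_n)$ and no Lie series.
Since the terms of \eqref{main} are defined in \cite{NW20} through Lie
coefficients, we must also match the two definitions. This is a
computation with $2\times2$ matrices that does not involve $n$ (\S4).
It reproves the explicit formula of \cite{NW02}, so that we take only
definitions from \cite{NW02} and \cite{NW20}.

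\begin{Remark}
The statements proved here are known, and our contribution is the short
derivation. The measure on $\hZ$ and its description by radicals are from
\cite{NW02}, and go back in part to an idea of Gabber.
Wojtkowiak \cite{W04} already used an arithmetic formula to obtain
distribution equations; the results preceding \cite{NW20} were restricted
to $k=2$, to subgroups of $G_K$, or to $\ell\nmid n$
(see \cite[Remark~1]{NW20}). Our Lemma~\ref{key} has two close
predecessors. For $s=0$ and $n,N$ powers of $\ell$, it is read off from
the radicals by Nakamura, Sakugawa and Wojtkowiak
\cite[proof of Lemma~2.4]{NSW}, and our argument extends that observation.
For general $s$ and $n$ it appears, over number fields and with the
opposite sign convention, in \cite[Lemma~3.3]{NWH}, where it is proved by
lifting paths through two towers of coverings and comparing abelianized
fundamental groups. The matrices of \S4 are a form of Deligne's
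polylogarithmic quotient \cite[\S16]{De}. We do not discuss the relations
for general words \cite[Th.~4, Th.~17]{NW20}, which play no part in
\eqref{main}.
\end{Remark}

\noindent\textbf{Setup and conventions.}
Fix a prime $\ell$, an integer $n\ge1$ and a field $K$ with
$\mu_n\subset K\subset\bK\subset\C$. Put $\zeta_N=e^{2\pi i/N}$.
We fix $\sigma\in G_K$ and drop it from the notation, as we do the end
points of paths. Let $\chi\in\hZ^\times$ be the value of the cyclotomic
character at $\sigma$; thus $\chi\equiv1\pmod n$. In an $\ell$-adic
expression, an element of $\hZ$ stands for its image in $\Z_\ell$.
Measures take values in $\Z_\ell$.

Let $t$ be the coordinate on $V_n$. The maps $\pi_n,\J_\zeta:V_n\to V_1$
are $t\mapsto t^n$ and $t\mapsto\zeta t$. For $\zeta=\zeta_n^s$
$(0\le s<n)$, let $\delta_\zeta:\base\pto\zeta\base$ be the arc of angle
$2\pi s/n$. Paths are composed from left to right, and $x,y$ are the
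standard anticlockwise loops at $\base$ around $0,1$ on $V_1$.

Let $A_n$ be the ring of those Puiseux series in $t$ over $\bK$ which are
expansions of regular functions on finite \'etale covers of
$V_n\otimes\bK$. An \'etale path $\gamma:\base\pto z\in V_n(K)$ gives a
$\bK$-algebra homomorphism $A_n\to\bK$, written $u\mapsto u|_\gamma$.
A loop $g$ at $\base$ gives an automorphism $u\mapsto u|_g$ of $A_n$ over
$\bK[t]$. For topological paths these maps are analytic continuation.
By the definitions of composition and of the Galois action on paths,
\begin{equation}\label{rules}
u|_{g\gamma}=(u|_g)|_\gamma,\qquad
u|_{\sigma(\gamma)}=\sigma\bigl((\sigma^{-1}u)|_\gamma\bigr),
\end{equation}
where $\sigma$ acts on series through their coefficients.

Such a path $\gamma$ on $V_n$ induces the following paths on $V_1$:
\[
\gamma':=\pi_n(\gamma):\base\pto z^n,\qquad
\gamma_s:=\delta_\zeta\J_\zeta(\gamma):\base\pto\zeta z
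\quad(\zeta=\zeta_n^s).
\]
For $u=\sum_r c_rt^r\in A_1$ we have
\begin{equation}\label{subst}
u|_{\gamma'}=\Bigl(\sum_r c_r\,t^{nr}\Bigr)\Big|_\gamma,\qquad
u|_{\gamma_s}=\Bigl(\sum_r c_r\,e^{2\pi irs/n}\,t^r\Bigr)\Big|_\gamma .
\end{equation}
Indeed, analytic continuation commutes with composition by $\pi_n$ and
$\J_\zeta$, and $\delta_\zeta$ adds $2\pi s/n$ to $\arg t$. This gives
\eqref{subst} for topological paths. These are dense among \'etale paths,
and both sides are locally constant in $\gamma$.

\section{Kummer--Heisenberg measure (review)}

Let $M$ denote an arbitrary power of $\ell$. For $a\in\hZ$ and any integer
$N\ge1$, consider the binomial series with constant term $1$
\[
u_{a,N}:=(1-\zeta_N^a\,t^{1/N})^{1/M}.
\]
It is a unit of $A_1$, since $1-\zeta_N^at^{1/N}$ divides $1-t$.
A loop $g$ at $\base$ on $V_1$ acts by
\begin{equation}\label{loop}
t^{1/N}|_g=\zeta_N^{c(g)}\,t^{1/N},\qquad
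u_{a,N}|_g=\zeta_M^{\,m_g(a+N\hZ)}\,u_{a+c(g),N}.
\end{equation}
The first equation, for all $N$, defines $c(g)\in\hZ$. It shows that
$u_{a,N}|_g$ and $u_{a+c(g),N}$ have the same $M$-th power, so the second
equation, for all $M$, defines $m_g(a+N\hZ)\in\Z_\ell$. Moreover
$u_{a,N}=\prod_{j=0}^{d-1}u_{a+jN,\,dN}$ for $d\ge1$, as one sees by
comparing $M$-th powers and constant terms. Hence $m_g$ is additive, that
is, a measure on $\hZ$.

For an \'etale path $\gamma$ on $V_1$ from $\base$ to a $K$-point, put
\[
g_\gamma:=\sigma(\gamma)\gamma^{-1},\qquad
\rho_\gamma:=c(g_\gamma),\qquad \hkappa_\gamma:=m_{g_\gamma}.
\]
The loop $g_\gamma$ is the inverse of the associator
$\mathfrak f_\sigma^\gamma$ of \cite{NW20}. Take $g=g_\gamma$ in
\eqref{loop} and continue along $\gamma$. Since
$\sigma^{-1}u_{a,N}=u_{a/\chi,N}$, the rules \eqref{rules} give
\begin{equation}\label{kummer}
\zeta_N^{\rho_\gamma}=\frac{\sigma(t^{1/N}|_\gamma)}{t^{1/N}|_\gamma},
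\qquad
\zeta_M^{\,\hkappa_\gamma(a+N\hZ)}
=\frac{\sigma(u_{a/\chi,N}|_\gamma)}{u_{a+\rho_\gamma,N}|_\gamma}.
\end{equation}
The image $\kappa_\gamma$ of $\hkappa_\gamma$ under $\hZ\to\Z_\ell$ is the
\emph{Kummer--Heisenberg measure}, and its moments
\[
\tchi_k^{\gamma}:=\int_{\Z_\ell}a^{k-1}\,d\kappa_\gamma(a)\qquad(k\ge1)
\]
are the \emph{polylogarithmic characters}. Inserting \eqref{kummer} with
$M=N=\ell^j$ into the Riemann sums of this integral gives the product
formula by which $\tchi_k$ is defined in \cite[\S4]{NW20}.

\section{Distribution relations along \'etale paths}

\begin{Theorem}\label{inhom}
Let $\gamma:\base\pto z\in V_n(K)$ be an \'etale path on $V_n$. For every
continuous function $\varphi:\Z_\ell\to\Q_\ell$,
\begin{equation}\label{integral}
\int_{\Z_\ell}\varphi\,d\kappa_{\gamma'}
=\sum_{s=0}^{n-1}\int_{\Z_\ell}\varphi(na+s\chi)\,d\kappa_{\gamma_s}(a).
\end{equation}
In particular, taking $\varphi(a)=a^{k-1}$, we have
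\[
\tchi_k^{\gamma'}=\sum_{d=1}^k\binom{k-1}{d-1}n^{d-1}
\sum_{s=0}^{n-1}(s\chi)^{k-d}\,\tchi_d^{\gamma_s}
\qquad(k\ge1,\ 0^0=1).
\]
\end{Theorem}

On $\hZ$ the identity holds coset by coset:

\begin{Lemma}\label{key}
For $0\le s<n$, $a\in\hZ$ and $N\ge1$, we have
\[
n\rho_{\gamma_s}+s=\rho_{\gamma'}+s\chi,\qquad
\hkappa_{\gamma_s}(a+N\hZ)=\hkappa_{\gamma'}(na+s\chi+nN\hZ).
\]
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{inhom} from Lemma~\ref{key}]
The maps $a\mapsto na+s\chi$ $(0\le s<n)$ identify $n$ disjoint copies of
$\hZ$ with $\hZ$. By the lemma they carry the measures
$\hkappa_{\gamma_s}$ to $\hkappa_{\gamma'}$. Integrate the pull-back of
$\varphi$ to $\hZ$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
By \eqref{subst},
$t^{1/N}|_{\gamma_s}=\zeta_{nN}^s\cdot t^{1/nN}|_{\gamma'}$. Applying
$v\mapsto\sigma(v)/v$ gives
$n\rho_{\gamma_s}\equiv s(\chi-1)+\rho_{\gamma'}\pmod{nN}$ for all $N$,
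which is the first assertion. Again by \eqref{subst}, for all $e\in\hZ$,
\[
u_{e,N}|_{\gamma_s}
=(1-\zeta_{nN}^{ne+s}\,t^{1/N})^{1/M}\big|_\gamma
=u_{ne+s,\,nN}|_{\gamma'}.
\]
Put $b=na+s\chi$. The map $e\mapsto ne+s$ sends $a/\chi$ to $b/\chi$ and,
by the first assertion, $a+\rho_{\gamma_s}$ to $b+\rho_{\gamma'}$. So the
fractions \eqref{kummer} for $\hkappa_{\gamma_s}(a+N\hZ)$ and for
$\hkappa_{\gamma'}(b+nN\hZ)$ have the same numerator and the same
denominator.
\end{proof}

\section{Translated measures}

We recall the definitions behind \eqref{main}
\cite[Def.~18, Def.~22]{NW20}. Let $\Pi_n$ be the pro-unipotent hull over
$\Q_\ell$ of the pro-$\ell$ fundamental group of $V_n\otimes\bK$ at
$\base$. A \emph{$\Q_\ell$-path} is an element of the $\Pi_n$-torsor
induced from the torsor of \'etale paths. Regard $\Pi_1$ as a subset of
$\Q_\ell\langle\!\langle X,Y\rangle\!\rangle$ by $x=e^X$, $y=e^Y$, and let
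$I_Y$ be the closed ideal spanned by the words containing $Y$ at least
twice.

\begin{Definition}\label{def}
Let $p$ be a $\Q_\ell$-path on $V_1$ from $\base$ to a $K$-point, and put
$g_p=\sigma(p)p^{-1}$. Define $\brho_p,\ \li_k(p),\ \bchi_k^p\in\Q_\ell$ by
\begin{gather}
\log g_p\equiv\brho_pX+\sum_{k\ge1}\li_k(p)\,(\operatorname{ad}X)^{k-1}(Y)
\pmod{I_Y},\label{lie}\\
L_p(T):=\sum_{k\ge1}\bchi_k^p\,\frac{T^{k-1}}{(k-1)!}
=\frac{e^{-\brho_pT}-1}{-\brho_pT}\sum_{k\ge1}\li_k(p)(-T)^{k-1}.
\label{gen}
\end{gather}
The quotient in \eqref{gen} is read as a power series with constant term
$1$. If $p=x^{-s/n}\gamma$ with $s\in\Z_\ell$ and $\gamma$ \'etale, then
$\bkappa_p$ denotes the measure on $\frac sn+\Z_\ell$ with
$\int a^{k-1}d\bkappa_p(a)=\bchi_k^p$ for all $k\ge1$.
\end{Definition}

Such a measure is unique, because polynomials are dense in the continuous
functions. Its existence is shown in the proof below. Put
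$\eps_\zeta=x^{-s/n}\delta_\zeta$ for $\zeta=\zeta_n^s$ $(0\le s<n)$, and
let $[n]$ be multiplication by $n$.

\begin{Theorem}\label{measure}
For every \'etale or pro-$\ell$ path $\gamma:\base\pto z\in V_n(K)$ on
$V_n$, we have the equality of measures on $\Z_\ell$
\[
\bkappa_{\pi_n(\gamma)}
=\sum_{\zeta\in\mu_n}[n]_*\,\bkappa_{\eps_\zeta\J_\zeta(\gamma)}.
\]
\end{Theorem}

We only need to express Definition~\ref{def} in the terms of \S2
(cf.\ \cite{NW02} for $\alpha=0$, and \cite[\S7]{NW20}).

\begin{Lemma}\label{dict}
Let $\gamma$ be an \'etale path on $V_1$ from $\base$ to a $K$-point, let
$\alpha\in\Q_\ell$, and put $p=x^{-\alpha}\gamma$. Then
\[
\brho_p=\rho_\gamma-\alpha(\chi-1),\qquad
L_p(T)=\int_{\Z_\ell}e^{(a+\alpha\chi)T}\,d\kappa_\gamma(a),
\]
the integral being taken coefficientwise in $T$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{measure} from Lemma~\ref{dict}]
Every pro-$\ell$ path lifts to an \'etale path, so let $\gamma$ be
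\'etale. By the lemma, $\bkappa_{x^{-s/n}\eta}$ exists for each \'etale
path $\eta$ on $V_1$: it is the image of $\kappa_\eta$ under
$a\mapsto a+s\chi/n$, which maps $\Z_\ell$ onto $\frac sn+\Z_\ell$ because
$\chi\equiv1\pmod n$. Thus $\bkappa_{\pi_n(\gamma)}=\kappa_{\gamma'}$.
Also $\eps_\zeta\J_\zeta(\gamma)=x^{-s/n}\gamma_s$, so
$[n]_*\bkappa_{\eps_\zeta\J_\zeta(\gamma)}$ is the image of
$\kappa_{\gamma_s}$ under $a\mapsto na+s\chi$. The assertion is now
\eqref{integral}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{dict}]
Applying a second loop $h$ to \eqref{loop} gives $c(gh)=c(g)+c(h)$ and
$m_{gh}(U)=m_g(U)+m_h(U+c(g))$. Therefore
\[
R(g):=\begin{pmatrix}e^{-c(g)T}&\int_{\hZ}e^{aT}\,dm_g(a)\\0&1\end{pmatrix}
\]
is multiplicative in $g$. Its coefficients are continuous in $g$, since
$c(g)\bmod N$ and $m_g(a+N\hZ)\bmod M$ are locally constant.

The loop $x$ sends $t^{1/N}$ to $\zeta_Nt^{1/N}$ and $u_{a,N}$ to
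$u_{a+1,N}$, so $c(x)=1$ and $m_x=0$. The loop $y$ fixes $t^{1/N}$. On the
branch with $t^{1/N}>0$, the function $1-\zeta_N^at^{1/N}$ has a simple
zero at $t=1$ if $a\in N\hZ$, and has no zero on $(0,1]$ otherwise. So
$c(y)=0$ and $m_y$ is the Dirac measure at $0$. Consequently $R$ agrees on
$x$ and $y$, hence on all \'etale loops, with the continuous algebra
homomorphism
\[
\Phi:\Q_\ell\langle\!\langle X,Y\rangle\!\rangle\to M_2(\Q_\ell[[T]]),
\qquad
X\mapsto\begin{pmatrix}-T&0\\0&0\end{pmatrix},\quad
Y\mapsto\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
This map kills all words except $X^j$ and $X^jY$. In particular it kills
$I_Y$ and sends $(\operatorname{ad}X)^{k-1}(Y)$ to $(-T)^{k-1}\Phi(Y)$.
Apply $\Phi$ to \eqref{lie} and exponentiate, using
$\exp\left(\begin{smallmatrix}\lambda&\nu\\0&0\end{smallmatrix}\right)
=\left(\begin{smallmatrix}e^\lambda&\nu(e^\lambda-1)/\lambda\\0&1
\end{smallmatrix}\right)$. By \eqref{gen} the result is
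\[
\Phi(g_p)=\begin{pmatrix}e^{-\brho_pT}&L_p(T)\\0&1\end{pmatrix}.
\]
On the other hand $\sigma(x)=x^\chi$, so
$g_p=x^{-\alpha\chi}g_\gamma\,x^\alpha$ and
\[
\Phi(g_p)=\begin{pmatrix}e^{\alpha\chi T}&0\\0&1\end{pmatrix}
R(g_\gamma)\begin{pmatrix}e^{-\alpha T}&0\\0&1\end{pmatrix}.
\]
Comparing the first rows proves the lemma.
\end{proof}

\section{Homogeneous relations along $\Q_\ell$-paths}

For a $\Q_\ell$-path $p$ on $V_n$, write $p'=\pi_n(p)$ and
$p_\zeta=\eps_\zeta\J_\zeta(p)$.

\begin{Theorem}\label{hom}
For every $\Q_\ell$-path $p:\base\pto z\in V_n(K)$ on $V_n$ and every
$k\ge1$,
\[
\bchi_k^{p'}=n^{k-1}\sum_{\zeta\in\mu_n}\bchi_k^{p_\zeta},\qquad
\li_k(p')=n^{k-1}\sum_{\zeta\in\mu_n}\li_k(p_\zeta).
\]
\end{Theorem}

\begin{proof}
We claim that
\begin{equation}\label{both}
L_{p'}(T)=\sum_{\zeta\in\mu_n}L_{p_\zeta}(nT),\qquad
\brho_{p'}=n\brho_{p_\zeta}\quad(\zeta\in\mu_n).
\end{equation}
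If $p$ is \'etale, the first equality follows by taking moments in
Theorem~\ref{measure}, and the second from the first assertions of
Lemmas~\ref{key} and~\ref{dict}. In general, write $p=h\gamma$ with
$\gamma$ a fixed \'etale path and $h\in\Pi_n$. Then
\[
g_{p'}=\sigma(h')\,g_{\gamma'}\,h'^{-1},\qquad
g_{p_\zeta}=\sigma(h_\zeta)\,g_{\eps_\zeta\J_\zeta(\gamma)}\,h_\zeta^{-1},
\]
where $h'=\pi_n(h)$ and $h_\zeta=\eps_\zeta\J_\zeta(h)\eps_\zeta^{-1}$.
The maps $h\mapsto h'$, $h\mapsto h_\zeta$ and $\sigma$ are morphisms of
pro-unipotent groups over $\Q_\ell$. Hence each coefficient in
\eqref{both} is a regular function of $h$. The \'etale loops are Zariski
dense in their hull $\Pi_n$, so \eqref{both} holds for all $h$.

The first equality in \eqref{both} is the formula for $\bchi_k$. By the
second, the invertible factor $(e^{-\brho_{p'}T}-1)/(-\brho_{p'}T)$ from
\eqref{gen} is common to $L_{p'}(T)$ and all the $L_{p_\zeta}(nT)$.
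Cancelling it gives the formula for $\li_k$.
\end{proof}

\section{Inspection of the case $n=2$}

Here $\gamma'$, $\gamma_0$, $\gamma_1$ end at $z^2$, $z$, $-z$.
Lemma~\ref{key} identifies $\hkappa_{\gamma_0}$ and $\hkappa_{\gamma_1}$
with the restrictions of $\hkappa_{\gamma'}$ to the even and to the odd
elements of $\hZ$, through $a\mapsto2a$ and $a\mapsto2a+\chi$. Taking
first moments, we recover the dilogarithm relation \cite[Cor.~26]{NW20}
\[
\tchi_2^{\gamma'}
=2\bigl(\tchi_2^{\gamma_0}+\tchi_2^{\gamma_1}\bigr)
+\chi\,\tchi_1^{\gamma_1},
\]
whose last term comes from the shift by $\chi$. For odd $\ell$, each of the
two halves of $\hZ$ maps onto the whole of $\Z_\ell$, so the partition
cannot be seen there. This is the reason for letting $N$ run over all
positive integers, although the theorems concern a single prime.

\end{document}
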